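# Exact prescaling laws for a far-from-equilibrium multicomponent Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of quenched $U(N)$-symmetric Bose gases show prescaling: the lowest Taylor coefficients of the coherence function acquire the exponents of a non-thermal fixed point before the function as a whole does. We derive closed evolution equations for the first two coefficients, $g^{(1)}=1-\kappa r+c_2r^2+\dots$, from the resummed large-$N$ kinetic equation in three dimensions. They hold for every isotropic solution with a regular $k^{-4}$ tail, however far its infrared shape is from the fixed point. The squared length $\kappa^{-2}$ grows at the constant rate $0.6219\,\hbar/(Nm)$. The ratio $c_2/\kappa^2$ relaxes to $0.9016$ with a correction-to-scaling exponent $1.2450$. All three numbers are obtained in closed form. At golden-rule order, the first law extends to every $N\ge2$, with a rate of $0.313\,\hbar/m$ for three components.

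---

An isolated many-body system quenched far from equilibrium can lose the memory of its initial state long before it thermalizes. Non-thermal fixed points describe this intermediate stage [1–3], which has been observed in ultracold gases [4]. At such a fixed point the momentum distribution only rescales,

$$
n(k,t)=(t/t_{\rm ref})^{\alpha}f_{\rm S}\big([t/t_{\rm ref}]^{\beta}k\big).\tag{1}
$$

For particle transport towards the infrared in a three-dimensional Bose gas, $\beta=1/2$ and $\alpha=3/2$ [2].

Schmied, Mikheev, and Gasenzer [5] asked how much of this behavior appears before Eq. (1) holds. They simulated a three-component gas, fitted Taylor coefficients $c_j(t)$ to its coherence functions, and defined running exponents $\beta_j=-(t/j)\,d\ln|c_j|/dt$. For the first-order coherence function, $\beta_1$ and $\beta_2$ settled near $1/2$ while the higher orders did not. They called this *prescaling*. Their evidence was numerical, and no evolution equation for the coefficients was given.

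Later work has concentrated on distributions that already have, or nearly have, the fixed-point shape. Such distributions can evolve with time-dependent exponents [6]. Heller, Mazeliauskas, and Preis [7] showed that, once the shape is fixed, the characteristic length grows as $(t-t_*)^\beta$, with a prefactor that enters as a separation constant. This law has been observed [8]. Its prefactor was found to be universal in a single-component gas [9], which has prompted further theory [10]. Small deformations of the shape have been studied numerically in the large-$N$ model [11] and, as quasinormal modes, for a Fokker–Planck collision kernel [12].

Here we derive prescaling with no assumption of self-similarity or of small deviations. We show that the nonlinear large-$N$ kinetic equation closes exactly on the first two Taylor coefficients of the coherence function. This determines the growth rate, a universal shape parameter, and the exponent with which that parameter is approached. To our knowledge, neither the closure nor these constants were known.

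We consider $N$ Bose fields of mass $m$ with the Hamiltonian ($\hbar=1$)

$$
H=\int d^3x\left[-\Phi_a^\dagger\frac{\nabla^2}{2m}\Phi_a+\frac g2\,\Phi_a^\dagger\Phi_b^\dagger\Phi_b\Phi_a\right].\tag{2}
$$

The state is homogeneous and isotropic, and all components are equally occupied. Let $n$ be the occupation number summed over components, $\rho$ the total density, and $\varepsilon_k=k^2/2m$. At large occupancy and next-to-leading order in $1/N$, the evolution is given by [2, 13–15]

$$
\partial_tn_1=\frac{2\pi}{N}\int\frac{d^3k_2\,d^3k_3}{(2\pi)^6}\,|T|^2\,\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4)\big[(n_1+n_2)n_3n_4-n_1n_2(n_3+n_4)\big],\tag{3}
$$

with $\mathbf k_4=\mathbf k_1+\mathbf k_2-\mathbf k_3$. The resummed vertex is $T=g/(1-g\chi)$, where

$$
\chi=\int\frac{d^3k}{(2\pi)^3}\,\frac{n_{\mathbf k}-n_{\mathbf k+\mathbf K}}{\varepsilon_1-\varepsilon_3+\varepsilon_{\mathbf k}-\varepsilon_{\mathbf k+\mathbf K}+i0},\qquad \mathbf K=\mathbf k_1-\mathbf k_3 .\tag{4}
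$$

The fixed point belongs to momenta far below the inverse healing length $k_\Xi=(2mg\rho)^{1/2}$. We work in this scaling limit, in which $T=-1/\chi$, and keep the full dependence of $\chi$ on $n$.

In this regime the distribution has a $k^{-4}$ tail. The tail was found by solving Eq. (3) numerically [13] and by power counting [14], and it is seen at $N=3$ during prescaling [5]. It is the only structure we assume. Precisely, we take $n$ to be a positive, twice continuously differentiable function of $x=k^2\ge0$, with

$$
\frac{\partial^2}{\partial x^2}\frac1n=\frac{2}{A(t)}+O(x^{-y})\qquad(x\to\infty)\tag{5}
$$

for some $0<y<1$. The amplitude $A>0$, the function $n$, and its two derivatives depend continuously on $t$, and the bound is uniform on bounded time intervals. Equation (5) implies $n=Ak^{-4}[1+O(k^{-2y})]$ and leaves the infrared shape free.

The first-order coherence function, normalized to one at $r=0$, then has a cusp of slope $\kappa=A/(8\pi\rho)$. For $y>1/2$ it also has a second Taylor coefficient,

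$$
g^{(1)}(r,t)=1-\kappa(t)\,r+c_2(t)\,r^2+o(r^2).\tag{6}
$$

Our main result, proved in Secs. S1–S4 of the Supplemental Material, is the following. *Every solution of Eq. (3) in the scaling limit that satisfies Eq. (5) obeys*

$$
\frac{d\kappa^{-2}}{dt}=D=\frac{64\,(\pi^2-3-6\mathcal G)}{45\pi\,Nm}\simeq\frac{0.6219}{Nm},\tag{7}
$$

*where $\mathcal G=0.9159656\ldots$ is Catalan's constant. If $y>1/2$, it also obeys*

$$
\frac{dc_2}{dt}=-\frac{2\pi}{9Nm}\,\kappa^2\big(2c_2-\kappa^2\big).\tag{8}
$$

The two closures have different origins. A mode in the tail collides mainly with other tail modes, at a rate of order $\varepsilon_k(nk^3/\rho)^2/N\sim\kappa^2/(Nm)$. This rate does not depend on $k$, so the tail keeps its slope and its amplitude evolves on its own.

At the next order, one of the collision partners is an infrared particle, and its screened vertex depends on the whole distribution. However, its contribution reduces to a single integral of a causal response function. A sum rule fixes this integral in terms of $2c_2-\kappa^2$, so no further unknown enters.

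Equations (7) and (8) are solved by

$$
\kappa^{-2}=D\,(t-t_*),\qquad 
\theta(t)\equiv\frac{c_2}{\kappa^2}=\theta_*+\big[\theta(t_0)-\theta_*\big]\left(\frac{t_0-t_*}{t-t_*}\right)^{\omega},\tag{9}
$$

where $t_*=t_0-\kappa^{-2}(t_0)/D$. The exponent and the limiting ratio are

$$
\omega=\frac{5\pi^2}{16\,(\pi^2-3-6\mathcal G)}-1\simeq1.2450,\qquad
\theta_*=\frac{1+\omega}{2\omega}\simeq0.9016 .\tag{10}
$$

The corresponding running exponents are

$$
\beta_1=\frac{t}{2(t-t_*)},\qquad \beta_2=\beta_1\left[1+\omega\,\frac{\theta-\theta_*}{\theta}\right].\tag{11}
$$

Equation (11) is prescaling in the sense of Ref. [5]. With time counted from $t_*$, the first coefficient has exactly the fixed-point exponent from the moment the tail is present. The second coefficient violates scaling whenever $\theta\ne\theta_*$, and the violation decays as $(t-t_*)^{-\omega}$. This decay law is valid for deviations of any size. The shifted power law of Ref. [7] therefore holds for $\kappa^{-1}$ even while the shape is changing, and its prefactor is fixed by Eq. (7).

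The result also constrains the fixed point. Any self-similar solution satisfying Eq. (5) with $y>1/2$ must have

$$
g^{(1)}=1-\frac{r}{\sqrt{D(t-t_*)}}+\theta_*\,\frac{r^2}{D(t-t_*)}+o(r^2).\tag{12}
$$

Two approximate scaling forms are in use: the exponential $e^{-\kappa r}$ [16], and $e^{-\kappa r}\sin(\kappa' r)/(\kappa' r)$ [5]. For both, $1/n$ is quadratic in $k^2$, so Eq. (5) holds. They have $\theta=1/2$ and $\theta=1/2-\kappa'^2/6\kappa^2$, respectively. Neither can be the exact large-$N$ scaling function.

We now turn to finite $N\ge2$, where Eq. (3) is not controlled. The tail nevertheless remains weakly nonlinear, because only a fraction $4\kappa/(\pi k)$ of the particles has momentum above $k\gg\kappa$. These particles are the $N-1$ quadratic Goldstone modes of a locally uniform condensate. In Sec. S5 we derive their golden-rule kinetic equation and show that it gives Eq. (7) with $D$ replaced by

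$$
D_N=\frac1m\left[\frac{64\,(\pi^2-3-6\mathcal G)}{45\pi\,(N-1)}+\frac{8\,(4+28\mathcal G-3\pi^2)}{15\pi\,(N-1)^2}\right].\tag{13}
$$

This yields $D_2\simeq0.628/m$ and $D_3\simeq0.313/m$. The exponent $\beta_1$ is thus independent of $N$, while the rate is not.

Equation (13) is exact for the Goldstone kinetic equation. Its application to the gas relies on the usual weak-turbulence approximation [17]. We have not bounded the loop corrections, which can be sensitive to the ultraviolet in related spin-wave models [18].

Three further limitations should be noted.

1. We prove the expansion of the collision integral for every distribution obeying Eq. (5). We do not prove that this tail forms and persists, or that a self-similar solution exists.
2. In a real gas the tail ends in a thermal cloud. The resulting non-universal corrections lie outside the scaling limit and may mask the decay in Eq. (9).
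3. Our coefficients refer to $k_\Xi^{-1}\ll r\ll\kappa^{-1}$. The fits of Ref. [5] were made at $N=3$, over distances where $g^{(1)}$ had already fallen below about $0.65$. We therefore make no quantitative comparison with them.

Equations (7) and (13) can be tested without a scaling collapse. It suffices to measure the plateau of $k^4n(k,t)$ and plot its inverse square against time. The prediction is a straight line of slope $D_N/(8\pi\rho)^2$, for every initial state that develops the tail.

---

## Supplemental Material: Exact prescaling laws for a far-from-equilibrium multicomponent Bose gas

Sections S1–S4 prove Eqs. (7) and (8), and Sec. S5 treats finite $N$. We set $m=\rho=1$, so that $A=8\pi\kappa$. This is no restriction, since in the scaling limit Eq. (3) is homogeneous of degree one in $n$ and $m$ only sets the unit of time. We write $n=n(x)$ with $x=k^2$, and $\langle u\rangle=1+|u|$. Constants $C$ may depend on the distribution.

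### S1. Isotropic form of the kinetic equation

Define the one-dimensional momentum distribution, its Cauchy transform, and the reciprocal of the latter:

$$
f(u)=\frac1{8\pi^2}\int_{u^2}^\infty n(x)\,dx,\qquad G(z)=\int_{-\infty}^\infty\frac{f(u)\,du}{z-u},\qquad h(z)=\frac1{G(z)}.\tag{S1}
$$

Here $\operatorname{Im}z>0$, and real arguments denote boundary values from above. We have $\int f\,du=1$ and $g^{(1)}(r)=\int f(u)\cos(ur)\,du$.

Let $a=\hat{\mathbf K}\cdot\mathbf k_1$ and $b=\hat{\mathbf K}\cdot\mathbf k_3$, so that $K=a-b$. The denominator in Eq. (4) equals $K(b-\hat{\mathbf K}\cdot\mathbf k)+i0$. Hence $\chi=[G(b)-G(a)]/(a-b)$ and

$$
T(a,b)=-\frac{h(a)h(b)}{\Lambda(a,b)},\qquad \Lambda(a,b)=\frac{h(a)-h(b)}{a-b}.\tag{S2}
$$

Since $f$ is even, $|T(a,b)|=|T(b,a)|=|T(-a,-b)|$.

Energy conservation sets $\hat{\mathbf K}\cdot\mathbf k_2=b$, with Jacobian $1/K$. Let $w_1$ and $w_2$ be the squared components of $\mathbf k_1$ and $\mathbf k_2$ transverse to $\mathbf K$. Then

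$$
k_1^2=a^2+w_1,\qquad k_2^2=b^2+w_2,\qquad k_3^2=b^2+w_1,\qquad k_4^2=a^2+w_2,
$$

and the measure reduces to

$$
d^3k_1\,d^3k_2\,d^3k_3\;\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4)\;\to\;4\pi^3(a-b)\,da\,db\,dw_1\,dw_2,\qquad a>b .
$$

Introduce

$$
u=\min(|a|,|b|),\quad v=\max(|a|,|b|),\quad x=u^2+\min(w_1,w_2),\quad p=v^2-u^2,\quad q=|w_1-w_2| .
$$

The four squared momenta are $x$, $x+p$, $x+q$, and $x+p+q$. The first and last lie on the same side of the collision. For any function $\psi$, put

$$
\Delta\psi=\psi(x)+\psi(x+p+q)-\psi(x+p)-\psi(x+q)=\int_0^p\!ds\int_0^q\!ds'\,\psi''(x+s+s').
$$

The square bracket in Eq. (3) equals $\pm F$, where

$$
F=n(x)\,n(x+p)\,n(x+q)\,n(x+p+q)\;\Delta(1/n).\tag{S3}
$$

The upper sign applies when $k_1^2$ is $x$ or $x+p+q$.

We probe short distances with the function

$$
\Theta(\tau,t)=\int\frac{d^3k}{(2\pi)^3}\,n\,e^{-\tau k^2}.
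$$

Insert Eq. (3), sum over the signs of $a$ and $b$, and sum over the four values that $k_1^2$ can take. With $dp=2v\,dv$ this gives

$$
\partial_t\Theta=\frac{\mathcal C(\tau)}{64\pi^5N},\qquad
\mathcal C(\tau)=\int_0^\infty\!dx\int_0^{\sqrt x}\!du\int_0^\infty\!dp\,dq\;WF\;e^{-\tau x}(1-e^{-\tau p})(1-e^{-\tau q}),\tag{S4}
$$

where

$$
W=\frac{(v-u)\,|T(v,u)|^2+(v+u)\,|T(v,-u)|^2}{2v},\qquad v=\sqrt{u^2+p}.\tag{S5}
$$

These rearrangements are justified by absolute convergence. Equation (5) gives $n\le C\langle x\rangle^{-2}$ and $|\Delta(1/n)|\le Cpq$. Section S2 gives $W\le C\langle x\rangle\langle x+p\rangle$. Therefore $\int dp\,dq\,|WF|\le C\langle x\rangle^{-2}$, which is integrable against $\sqrt x\,dx$. In particular, the density is conserved.

### S2. The resummed vertex and a sum rule

If $y=1/2$, we lower it slightly. Put $\eta=\min(2y,1)$.

*Comparison with a Lorentzian.* Integrating Eq. (5) gives

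$$
n=Ax^{-2}[1+O(x^{-y})],\qquad n'=-2Ax^{-3}[1+O(x^{-y})].
$$

Consequently the function

$$
\tilde f(u)=f(u)-\frac{\kappa}{\pi(u^2+\kappa^2)}
$$

is even, has zero integral, and satisfies $\tilde f^{(j)}=O(\langle u\rangle^{-2-2y-j})$ for $j=0,1,2$. It follows that

$$
g^{(1)}(r)=e^{-\kappa r}+\int\tilde f(u)\,(\cos ur-1)\,du=1-\kappa r+o(r).
$$

For $y>1/2$ the second moment of $\tilde f$ exists. Dominated convergence then gives Eq. (6), with

$$
\mu\equiv2c_2-\kappa^2=-\int u^2\tilde f(u)\,du .\tag{S6}
$$

*Behavior of $h$ at infinity.* Write $\mathcal K\psi(z)=\int\psi(u)\,du/(z-u)$. We use a standard estimate. If $\psi^{(j)}=O(\langle u\rangle^{-s-j})$ for $j=0,1$, with $0<s<1$, then $\mathcal K\psi=O(|z|^{-s})$ in the closed upper half-plane. To see this, split the integral at $|u|=|z|/2$ and $|u|=2|z|$. In the middle range, subtract $\psi(\operatorname{Re}z)$ when $z$ is near the real axis. We also use two identities:

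$$
z(\mathcal K\psi)'=\mathcal K[u\psi'],\qquad 
z\,\mathcal K\psi=\int\psi\,du+\mathcal K[u\psi]\quad\text{for integrable }\psi .
$$

The zeroth and first moments of $\tilde f$ vanish, so

$$
G(z)=\frac1{z+i\kappa}+\frac{E(z)}{z^2},\qquad E=\mathcal K[u^2\tilde f].
$$

The estimate and the identities show that $E$ and $zE'$ are $O(|z|^{-\eta})$. For $y>1/2$ they also give $E=-\mu/z+O(|z|^{-2y})$.

Because $\operatorname{Im}G<0$, $G$ has no zeros in the closed upper half-plane. Thus $\tilde h=h-z-i\kappa$ is analytic in the upper half-plane and continuously differentiable on the real axis. It satisfies

$$
\tilde h=O(\langle z\rangle^{-\eta}),\qquad \tilde h'=O(\langle z\rangle^{-1-\eta}).\tag{S7}
$$

For $y>1/2$, moreover, $\tilde h=\mu/z+O(|z|^{-2y})$.

*The sum rule.* Let $y>1/2$, and integrate $\tilde h$ around a large half-disk. The arc contributes $i\pi\mu$. On the real axis, $\operatorname{Im}h=\pi f|h|^2$, which is even. Taking the imaginary part gives

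$$
\int_0^\infty\big[\pi f(u)|h(u)|^2-\kappa\big]\,du=-\frac{\pi\mu}{2}.\tag{S8}
$$

*Absence of poles in $T$.* The argument follows the idea of Penrose's stability criterion for plasmas [19]. Since $n>0$, $f$ decreases strictly with $|u|$. As $\operatorname{Im}G=-\pi f$, the equality $G(a)=G(b)$ with $a\ne b$ requires $b=-a$. But $\operatorname{Re}G$ is odd, and

$$
\operatorname{Re}G(a)=\int_0^\infty\frac{f(a-s)-f(a+s)}{s}\,ds>0\qquad(a>0).
$$

So $G$ is injective on the real axis. Furthermore, $\operatorname{Im}G'(a)=-\pi f'(a)\ne0$ for $a\neq0$, and $G'(0)=-\int f'(u)\,du/u>0$. Hence the continuous function $\Lambda$ has no zeros.

Equation (S7) also implies

$$
\Lambda-1=\frac{\tilde h(a)-\tilde h(b)}{a-b}=O\big(\langle u\rangle^{-\eta}\langle v\rangle^{-1}\big).
$$

Here the bound on $\tilde h'$ is used if $v\le1$, or if $a$ and $b$ have the same sign and $u>v/2$. In all other cases $|a-b|\ge v/2$, and the bound on $\tilde h$ suffices. Thus $\Lambda\to1$ at infinity, and $|\Lambda|$ is bounded away from zero.

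Finally, $|h(a)|^2=a^2+O(\langle a\rangle^{1-\eta})$. Inserting these facts into Eqs. (S2) and (S5), we obtain

$$
W=u^2v^2+O\big(\langle u\rangle^{1-\eta}\langle v\rangle^2\big),\qquad \lim_{v\to\infty}\frac{W}{v^2}=|h(u)|^2 .\tag{S9}
$$

### S3. Short-distance expansion of the collision integral

*The pure tail.* Let $\mathcal C_0$ be the integral (S4) with $W$ and $F$ replaced by

$$
W_0=u^2(u^2+p),\qquad F_0=\frac{2A^3pq}{[x(x+p)(x+q)(x+p+q)]^2}.
$$

The integrand is positive. The $u$-integral gives $x^{5/2}/5+p\,x^{3/2}/3$.

As in Zakharov's treatment of power-law spectra [17], we factor out the overall scale. Set $x+p=xP$, $x+q=xQ$, and $R=P+Q-1$. After symmetrization in $P$ and $Q$, the $u$-integral becomes $x^{5/2}(5R+1)/30$. The remaining $x$-integral is

$$
\int_0^\infty\frac{dx}{x^{3/2}}\big(e^{-\tau x}+e^{-\tau xR}-e^{-\tau xP}-e^{-\tau xQ}\big)=2\sqrt{\pi\tau}\,\big(\sqrt P+\sqrt Q-\sqrt R-1\big).
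$$

Therefore

$$
\mathcal C_0=\frac{2\sqrt{\pi\tau}}{15}\,A^3\,(5I_1+I_2),\tag{S10}
$$

with the positive constants

$$
I_j=\int_1^\infty\!dP\int_1^\infty\!dQ\;\frac{(P-1)(Q-1)}{P^2Q^2R^j}\,\big(\sqrt P+\sqrt Q-\sqrt R-1\big).\tag{S11}
$$

*A bound on the remainder.* For all $0<u^2<x$ and $p,q>0$, we claim that

$$
|WF-W_0F_0|\le\frac{C}{x\,\langle x\rangle^{y}}\;\frac1{q\,(p+q)^2}.\tag{S12}
$$

The proof uses two elementary inequalities,

$$
W_0\le x(x+p),\qquad (x+p)F_0\le\frac{2A^3}{x^2\,q\,(p+q)^2}.
$$

For $x\ge1$, Eq. (5) gives $F=F_0[1+O(x^{-y})]$. Equation (S9) gives $|W-W_0|\le Cx^{1-y}(x+p)$, because $(1-\eta)/2\le1-y$. The left side of (S12) is then at most $Cx^{1-y}(x+p)F_0$, which proves the claim in this range.

For $x<1$ we bound the two terms separately. The inequalities above give $W_0F_0\le C/[x\,q(p+q)^2]$. The bounds $W\le C\langle p\rangle$ and $|F|\le Cpq/[\langle p\rangle\langle q\rangle\langle p+q\rangle]^2$ give $|WF|\le C/[q(p+q)^2]$. This completes the proof of (S12).

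The integral over $p$ and $q$ in the bound can be done exactly. We symmetrize, write $1/(p+q)=\int_0^\infty e^{-s(p+q)}ds$, and find

$$
\int_0^\infty\!dp\,dq\,\frac{2(1-e^{-\tau p})(1-e^{-\tau q})}{q\,(p+q)^2}
=\tau\int_0^\infty\ln^2\!\Big(1+\frac1s\Big)ds=\frac{\pi^2}{3}\,\tau .\tag{S13}
$$

It follows that

$$
|\mathcal C-\mathcal C_0|\le C\tau\int_0^\infty\frac{e^{-\tau x}\,dx}{\sqrt x\,\langle x\rangle^{y}} .\tag{S14}
$$

The right side is $O(\tau^{1/2+y})$ for $y<1/2$ and $O(\tau)$ for $y>1/2$. In either case it is $o(\sqrt\tau)$.

*The term of order $\tau$.* Let $y>1/2$. Substitute $p=\hat p/\tau$ and $q=\hat q/\tau$, keeping $u$ and $x$ fixed. By (S12) and (S13), the integrand of $(\mathcal C-\mathcal C_0)/\tau$ has an integrable bound independent of $\tau$.

As $\tau\to0$, we have $W/p\to|h(u)|^2$ and $\Delta(1/n)/(pq)\to2/A$. The three occupation numbers at large argument approach the pure tail. Hence

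$$
q(p+q)^2\,(WF-W_0F_0)\;\longrightarrow\;2A^2\left[|h(u)|^2n(x)-\frac{Au^2}{x^2}\right].
$$

Dominated convergence, followed by Eqs. (S13), (S1), and (S8), gives

$$
\begin{aligned}
\lim_{\tau\to0}\frac{\mathcal C-\mathcal C_0}{\tau}
&=\frac{\pi^2A^2}{3}\int_0^\infty\!du\int_{u^2}^\infty\!dx\left[|h(u)|^2n(x)-\frac{Au^2}{x^2}\right]\\
&=\frac{8\pi^3A^2}{3}\int_0^\infty\big[\pi f|h|^2-\kappa\big]\,du=-\frac{4\pi^4}{3}A^2\mu .
\end{aligned}\tag{S15}
$$

*The evolution equations.* With $A=8\pi\kappa$, Eqs. (S4), (S10), and (S15) combine to

$$
\partial_t\Theta=\frac{16\,(5I_1+I_2)}{15\pi^{3/2}N}\,\kappa^3\sqrt\tau-\frac{4\pi}{3N}\,\kappa^2\mu\,\tau+o(\tau).\tag{S16}
$$

On the other hand, $\Theta$ is the average of $g^{(1)}(r)$ with the Gaussian weight $(4\pi\tau)^{-3/2}e^{-r^2/4\tau}$. Equation (6) therefore gives

$$
\Theta=1-4\kappa\sqrt{\tau/\pi}+6c_2\,\tau+o(\tau).\tag{S17}
$$

For $y<1/2$, both expansions hold through order $\sqrt\tau$.

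All bounds above are uniform on bounded time intervals. For the lower bound on $|\Lambda|$, this follows from continuity in $t$ and compactness. We may thus integrate (S16) over time and compare coefficients with (S17). The resulting integral equations have continuous integrands, and differentiating them yields

$$
\frac{d\kappa}{dt}=-\frac{4\,(5I_1+I_2)}{15\pi N}\,\kappa^3,\qquad \frac{dc_2}{dt}=-\frac{2\pi}{9N}\,\kappa^2\mu .\tag{S18}
$$

The second equation is Eq. (8). The first gives $D=8(5I_1+I_2)/(15\pi N)$.

For $\theta=c_2/\kappa^2$, the two equations imply

$$
\dot\theta=-D\kappa^2\,\omega\,(\theta-\theta_*),\qquad 1+\omega=\frac{4\pi}{9ND},\qquad \theta_*=\frac{1+\omega}{2\omega}.
$$

Since $D\kappa^2=1/(t-t_*)$, Eqs. (9)–(11) follow once $I_1$ and $I_2$ are known.

### S4. Evaluation of the universal constants

Let $\varrho(P)=(P-1)/P^2$. For $s<1$ define

$$
X_j(s)=\iint\varrho(P)\varrho(Q)\,R^{s-j}\,dP\,dQ,\qquad Y_j(s)=\iint\varrho(P)\varrho(Q)\,R^{-j}P^s\,dP\,dQ,
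$$

with both variables ranging over $[1,\infty)$. Then $I_j=2Y_j(\tfrac12)-X_j(\tfrac12)-X_j(0)$.

For $Y_j$, partial fractions give

$$
\int_1^\infty\frac{\varrho(Q)}{R}\,dQ=\frac{P\ln P}{(P-1)^2}-\frac1{P-1},\qquad
\int_1^\infty\frac{\varrho(Q)}{R^2}\,dQ=\frac{(P+1)\ln P}{(P-1)^3}-\frac2{(P-1)^2}.
$$

With $\xi=1/P$ and $\zeta(2,c)=\sum_{l\ge0}(l+c)^{-2}$, we obtain

$$
Y_1(s)=\int_0^1\xi^{-s}\left[\frac{-\ln\xi}{1-\xi}-1\right]d\xi=\zeta(2,1-s)-\frac1{1-s},
$$

$$
Y_2(s)=\int_0^1\xi^{1-s}\left[-\frac{(1+\xi)\ln\xi}{(1-\xi)^2}-\frac2{1-\xi}\right]d\xi=2+(2s-3)\,\zeta(2,2-s).
$$

The last integrand is the derivative of $-2\xi^{2-s}\ln\xi/(1-\xi)$ plus the term $(3-2s)\,\xi^{1-s}\ln\xi/(1-\xi)$.

For $X_j$, we first integrate at fixed $R$:

$$
\int_1^R\varrho(P)\,\varrho(R+1-P)\,dP=\frac{2\,[(R^2+1)\ln R-R^2+1]}{(R+1)^3}.
$$

With $\xi=1/R$ and $\sigma=j-s$, this gives

$$
X_j(s)=2\int_0^1\xi^{\sigma-1}\left[-\frac{(1+\xi^2)\ln\xi}{(1+\xi)^3}-\frac{1-\xi}{(1+\xi)^2}\right]d\xi .
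$$

The two rational functions have Taylor coefficients $(-1)^l(l^2+l+1)$ and $(-1)^l(2l+1)$. We evaluate them at $\lambda\xi$, integrate term by term, and let $\lambda\uparrow1$. The identity

$$
\frac{l^2+l+1}{(l+\sigma)^2}-\frac{2l+1}{l+\sigma}=\frac{\sigma^2-\sigma+1}{(l+\sigma)^2}-1
$$

then yields

$$
X_j(s)=2(\sigma^2-\sigma+1)\sum_{l\ge0}\frac{(-1)^l}{(l+\sigma)^2}-1 .
$$

Using $\mathcal G=\sum_{l\ge0}(-1)^l(2l+1)^{-2}$, the required values are:

| $j$ | $X_j(0)=Y_j(0)$ | $X_j(1/2)$ | $Y_j(1/2)$ |
|---|---|---|---|
| 1 | $\pi^2/6-1$ | $6\mathcal G-1$ | $\pi^2/2-2$ |
| 2 | $5-\pi^2/2$ | $13-14\mathcal G$ | $10-\pi^2$ |

The two formulas agree at $s=0$, as they must. We conclude that

$$
I_1=\frac{5\pi^2}{6}-2-6\mathcal G\simeq0.72888,\qquad I_2=2+14\mathcal G-\frac{3\pi^2}{2}\simeq0.01911 .\tag{S19}
$$

Thus $5I_1+I_2=\tfrac83(\pi^2-3-6\mathcal G)$. This completes the proof of Eqs. (7)–(11).

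### S5. Finite number of components

*The Goldstone kinetic equation.* On scales short compared with $\kappa^{-1}$, we treat the field as a uniform condensate in one direction of component space. The $M=N-1$ transverse components have dispersion $\varepsilon_k$, and we take them to be equally occupied. They interact directly and by exchanging a Bogoliubov phonon.

Restoring units for the moment, the tree amplitude for momentum transfer $\mathbf K$ and energy transfer $\Omega=\varepsilon_1-\varepsilon_3$ is

$$
T_{\rm d}=g+\frac{2g^2\rho\,\varepsilon_K}{\Omega^2-\varepsilon_K(\varepsilon_K+2g\rho)}
\;\longrightarrow\;\frac{\varepsilon_K^2-\Omega^2}{2\rho\,\varepsilon_K}=-\frac{ab}{m\rho}\qquad(k\ll k_\Xi).\tag{S20}
$$

The exchange amplitude $T_{\rm e}$ is obtained by interchanging $\mathbf k_3$ and $\mathbf k_4$.

These amplitudes are quadratic in momentum, like those of spin waves, whose stationary cascade spectra are $k^{-11/3}$ and $k^{-13/3}$ [18, 20]. The $k^{-4}$ tail lies between the two and is not stationary.

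For component indices $i_1,\dots,i_4$, the full amplitude is $T_{\rm d}\,\delta_{i_1i_3}\delta_{i_2i_4}+T_{\rm e}\,\delta_{i_1i_4}\delta_{i_2i_3}$. We sum its square over $i_2,i_3,i_4$, include the factor $1/2$ for the final pair, and use the symmetry under $3\leftrightarrow4$. The golden rule then gives Eq. (3) for the total Goldstone occupation, with

$$
\frac{|T|^2}{N}\;\to\;\frac{T_{\rm d}^2}{M}+\frac{T_{\rm d}T_{\rm e}}{M^2}.\tag{S21}
$$

*The rate.* In the variables of Sec. S1, the exchange momentum transfer is $\mathbf K'=\mathbf k_{1\perp}-\mathbf k_{2\perp}$, and

$$
T_{\rm e}=-(\hat{\mathbf K}'\cdot\mathbf k_{1\perp})(\hat{\mathbf K}'\cdot\mathbf k_{2\perp})=\frac14\left[K'^2-\frac{(w_1-w_2)^2}{K'^2}\right].
$$

Averaged over the angle between the two transverse vectors, $K'^2$ gives $w_1+w_2$ and $K'^{-2}$ gives $|w_1-w_2|^{-1}$. The average of $T_{\rm e}$ is therefore $\min(w_1,w_2)/2=(x-u^2)/2$. The weights in Eq. (S5) turn $T_{\rm d}=-ab$ into $u^2$. Equation (S4) thus holds with

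$$
\frac WN\;\to\;\frac{u^2(u^2+p)}{M}+\frac{u^2(x-u^2)}{2M^2}.\tag{S22}
$$

This kernel does not depend on $n$ and is bounded by $Cx(x+p)$. The estimates (S12)–(S14) therefore apply unchanged.

The second term in (S22) integrates over $u$ to $x^{5/2}/(15M^2)$. In Eq. (S18), the factor $(5I_1+I_2)/N$ is accordingly replaced by $(5I_1+I_2)/M+2I_2/M^2$. Every solution of the Goldstone equation satisfying Eq. (5) hence obeys $d\kappa^{-2}/dt=D_N$, with

$$
D_N=\frac{8}{15\pi m}\left[\frac{5I_1+I_2}{N-1}+\frac{2I_2}{(N-1)^2}\right].
$$

Inserting Eq. (S19) gives Eq. (13). For $N\to\infty$, it reduces to the rate (7) obtained from the fully resummed equation.
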